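# A short proof of the classification of unimodular valuations on lattice polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freyer, Ludwig and Rubey classified the $\mathrm{GL}_2(\mathbb Z)$-equivariant valuations on lattice polygons that are translatively polynomial or translatively exponential. We give a short, self-contained proof of their three main theorems. We treat a polynomial valuation as a truncated exponential one, and determine its lowest-order term by cutting one trapezoid in two ways. The dimensions then follow from rank–nullity. No earlier theorem about valuations is used.

## 1. Introduction

### The theorems

Let $\mathcal P$ be the set of lattice polygons, that is, convex hulls of nonempty finite subsets of $\mathbb Z^2$. A map $Z$ from $\mathcal P$ to a real vector space is a *valuation* if
$$Z(P)+Z(Q)=Z(P\cup Q)+Z(P\cap Q)$$
whenever all four sets lie in $\mathcal P$. It is *simple* if it vanishes on points and segments.

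We identify a vector $(\alpha,\beta)$ with the linear form $\alpha x+\beta y$, so the standard basis vectors are $x$ and $y$. A matrix $\phi\in\mathrm{GL}_2(\mathbb Z)$ with columns $u,v$ acts on polynomials and power series by $\phi f=f\circ\phi^{\top}=f(u,v)$. A valuation is *equivariant* if $Z(\phi P)=\phi Z(P)$ for all $\phi$ and $P$. Let $V_r\subset\mathbb R[x,y]$ be the space of homogeneous polynomials of degree $r$.

The space $\mathrm{Val}^r$ consists of the equivariant valuations $Y:\mathcal P\to V_r$ that are *translatively polynomial*. This means that there are finitely many polynomial-valued valuations $Y^{(j)}$ with
$$Y(P+v)=\sum_{j\ge0} Y^{(j)}(P)\,\frac{v^j}{j!}\qquad(v\in\mathbb Z^2).\tag{1}$$
Its subspace $\mathrm{Val}^r_i$ is defined by $Y(mP)=m^iY(P)$ for all integers $m\ge0$.

The space $\overline{\mathrm{Val}}$ consists of the equivariant valuations $Z:\mathcal P\to\mathbb R[[x,y]]$ with $Z(P+v)=e^vZ(P)$ for $v\in\mathbb Z^2$. Its subspace $\overline{\mathrm{Val}}_d$ consists of the *$d$-dilative* ones:
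$$Z(mP)(x,y)=m^{-d}Z(P)(mx,my)\qquad(m=1,2,\dots).$$

An example is $\overline L(P)=\sum_{v\in P\cap\mathbb Z^2}e^v$. Denote its degree-$r$ part by $L^r(P)$. The *Ehrhart coefficient* $L^r_i(P)$ is the coefficient of $m^i$ in $L^r(mP)$. That $L^r(mP)$ is a polynomial in $m$ is known, and also follows from our proof.

Write $\langle a,b,\dots\rangle$ for a convex hull, and put $T=\langle0,x,y\rangle$. A *unimodular triangle* is an image $\phi T+v$ with $\phi\in\mathrm{GL}_2(\mathbb Z)$ and $v\in\mathbb Z^2$. A *unimodular parallelogram* is such an image of the unit square. Finally, let
$$p(n)=\#\{(k,\ell)\in\mathbb Z_{\ge0}^2:2k+3\ell=n\}.$$

**Theorem A.** For integers $i,r\ge0$,
$$\dim\mathrm{Val}^r_i=\begin{cases}
1&\text{if } r\le i\le r+2,\text{ or if }1\le i<r\text{ and }r-i\text{ is odd},\\
p(r)&\text{if } i=1<r\text{ and }r\text{ is odd},\\
p\big(\frac{r-i}2+1\big)&\text{if }1<i<r\text{ and }r-i\text{ is even},\\
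0&\text{otherwise.}\end{cases}$$

**Theorem B.** Let $r>1$ be odd and $2k+3\ell=r$ with $k,\ell\ge0$. For a unimodular triangulation $\mathcal T$ of $P$, the sum
$$\sum_{\phi T+v\in\mathcal T}\phi\big(L^2_1(T)^k\,L^3_1(T)^\ell\big)$$
depends only on $P$. These functions of $P$, taken to be zero on points and segments, form a basis of $\mathrm{Val}^r_1$.

**Theorem C.** Every $Z\in\overline{\mathrm{Val}}$ is uniquely a sum $\sum_{d\ge-2}Z_d$ with $Z_d\in\overline{\mathrm{Val}}_d$. Moreover,
$$\dim\overline{\mathrm{Val}}_d=\begin{cases}
1&\text{if }-2\le d\le0,\text{ or if }d>0\text{ is odd},\\
p\big(\frac d2+1\big)&\text{if }d>0\text{ is even},\\
0&\text{otherwise.}\end{cases}$$

### Previous work

The case $r=0$ of Theorem A is the planar Betke–Kneser theorem [1]. Ludwig and Silverstein [11] treated $r\le8$. Theorems A, B and C are due to Freyer, Ludwig and Rubey [6, Theorems 2–4].

Their proof treats separately the homogeneity degrees $1$, $2$ and higher, and the one-dimensional cases. The central dimension is found by computing, modulo $2$, the rank of a matrix of binomial coefficients. To pass from degree $2$ to higher degrees, they construct valuations on unbounded polyhedra, using Hilbert decompositions of cones and a theorem of Lawrence [9]. The proof also relies on Lawson's flip theorem [10], the decomposition theorems of McMullen [12] and Pukhlikov–Khovanskii [13], and results from [1], [4] and [11].

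Böröczky, Domokos, Freyer, Haberl and Li [3], building on their work with Harcos [2], later parametrized $\overline{\mathrm{Val}}$ by solutions of functional equations. They quote Theorem C from [6], and their classification concerns $\overline{\mathrm{Val}}$ rather than $\mathrm{Val}^r_i$. To my knowledge, [6] contains the only previous proof of Theorems A–C.

### What is new

The contribution of this paper is the proof, which is simpler in three ways.

1. A single lowest-order-term argument (Proposition 7) classifies polynomial and exponential valuations together, in all ranks and homogeneity degrees.
2. A short surjectivity argument (Lemma 5) replaces the rank computation modulo $2$.
3. Three elementary lemmas about polygons (Section 2) supply all the geometry. We need no unbounded polyhedra, flip theorem, inclusion–exclusion theorem or homogeneous decomposition theorem.

The prerequisites are linear algebra, Bézout's identity and the fundamental theorem on symmetric polynomials.

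Several ideas are borrowed, although everything we use is proved here. The criterion in Lemma 3, the vertex formula (6) and Proposition 6 come from [6]. Vertex formulas go back to Brion [5] and Lawrence [9]. The reduction to simple valuations by boundary sums, and formulas expressing triangles through parallelograms, appear in [2, 3]. For real polygons, simple valuations are described by boundary sums in [8].

Equation (4) is the relation satisfied by odd period functions of modular forms [14] and by reciprocity laws of Dedekind symbols [7]. That theory suggested the proofs of Lemmas 3 and 5. The agreement of the dimensions with those of spaces of modular forms was noted in [3].

## 2. Cutting polygons

A lattice segment is *primitive* if it contains exactly two lattice points. By Bézout's identity, every primitive segment has the form $\phi\langle0,y\rangle+v$.

**Lemma 1.** *A valuation that vanishes on points and primitive segments is simple. A simple valuation that vanishes on unimodular triangles is zero.*

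*Proof.* For the first claim, cut a segment at its lattice points.

For the second, cutting along diagonals reduces us to triangles, and we use induction on the area. Take one vertex as the origin and write the triangle as $D=\langle0,a,b\rangle$. If $D$ is not unimodular, there is a lattice point $c=\lambda a+\mu b\ne0$ with $0\le\lambda,\mu<1$.

If $c$ lies on a side of $D$, cut $D$ there into two smaller triangles. Otherwise $\lambda,\mu>0$, and after replacing $c$ by $a+b-c$ if necessary, $\lambda+\mu>1$. Then $0,a,c,b$ is a convex quadrilateral, and its two diagonals give
$$Z(D)=Z\langle0,a,c\rangle+Z\langle0,c,b\rangle-Z\langle a,c,b\rangle .$$
The triangles on the right have $\mu$, $\lambda$ and $\lambda+\mu-1$ times the area of $D$. All three factors are less than $1$, so $Z(D)=0$. ∎

Let $\partial P$ be the set of oriented primitive segments $(a,b)$ traversed in one counterclockwise circuit of $P$. If $P$ is a segment, it is traversed in both directions. If $P$ is a point, $\partial P$ is empty. For a vector-valued function $\omega$ on oriented primitive segments, put $\omega(\partial P)=\sum_{(a,b)\in\partial P}\omega(a,b)$.

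**Lemma 2.** *The map $P\mapsto\omega(\partial P)$ is a valuation.*

*Proof.* Fix $(a,b)$, a normal vector $\nu$ pointing to its right, and a point $c\in\langle a,b\rangle\setminus\mathbb Q^2$. Two distinct lattice lines can meet only in a rational point. So any side of a lattice polygon that contains $c$ contains all of $\langle a,b\rangle$. It follows that
$$\mathbf 1_P(c)-\lim_{\varepsilon\downarrow0}\mathbf 1_P(c+\varepsilon\nu)$$
equals $1$ if $(a,b)\in\partial P$, and $0$ otherwise. This expression is a valuation in $P$, since $\mathbf 1_P+\mathbf 1_Q=\mathbf 1_{P\cup Q}+\mathbf 1_{P\cap Q}$. Multiply by $\omega(a,b)$ and sum. ∎

If $\omega$ is *antisymmetric*, meaning $\omega(b,a)=-\omega(a,b)$, this valuation is simple. It is then also additive over unimodular triangulations, because interior sides cancel in pairs.

**Lemma 3.** *Let $\tau$ be a vector-valued function on unimodular triangles. Suppose that for each unimodular parallelogram $\Pi$, the sum of $\tau$ over its two halves is the same for both diagonals. Then $\tau$ extends to a unique simple valuation, and this valuation is additive over unimodular triangulations.*

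*Proof.* Uniqueness follows from Lemma 1. Denote the common sum by $\tau(\Pi)$. Given an antisymmetric $\omega$, call a unimodular triangle or parallelogram $P$ *good* if $\omega(\partial P)=\tau(P)$. We construct $\omega$ so that all unimodular triangles are good.

Measure length by $|(\alpha,\beta)|=|\alpha|+|\beta|$. We use two facts.

(a) *A primitive segment of length $n>1$ is a diagonal of exactly one unimodular parallelogram whose side vectors $u,v$ satisfy $|u|+|v|=n$. Unless this is a unit square, its other diagonal has length less than $n$.*

After a rotation through a multiple of $90^\circ$, the segment has vector $u+v=(\alpha,\beta)$ with coprime $\alpha,\beta\ge1$. Order the sides so that $\det(u,v)=1$. The conditions on $u=(j,k)$ are then $0\le j\le\alpha$, $0\le k\le\beta$ and $j\beta-k\alpha=1$. There is exactly one solution, with $j$ the inverse of $\beta$ modulo $\alpha$ in $\{1,\dots,\alpha\}$. As $u$ and $v$ have nonnegative coordinates, $|u-v|<n$ unless they are the two standard basis vectors.

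(b) *In a unimodular triangle, one side length is the sum of the other two.*

Two sides of finite nonzero slopes with opposite signs would have determinant at least $2$ in absolute value. So after a reflection in a coordinate axis, if necessary, the three vertices are totally ordered coordinatewise. This gives (b).

Now put $\omega=0$ on horizontal unit segments and on those in the vertical axis. Working outwards from that axis in each row, choose $\omega$ on the remaining vertical unit segments so that every unit square is good.

Let $n\ge2$. Suppose that $\omega$ is defined on segments of length less than $n$, and that all unimodular triangles with such sides are good. Take a primitive segment of length $n$. Its parallelogram from (a) is good: either it is a unit square, or its other diagonal cuts it into two good triangles. Choose $\omega$ on the segment so that one of the two halves adjacent to it is good. Then the other half is good too.

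By (b), every unimodular triangle with longest side of length $n$ is one of these halves. This completes the induction. ∎

By Lemma 1, *equivariance, translation rules and dilation rules for a simple valuation need only be checked on unimodular triangles*. Indeed, both sides of such an identity are simple valuations of $P$. We use this without further comment.

## 3. Two algebraic lemmas

### Truncation

Let $A_\infty=\mathbb R[[x,y]]$, and let $A_r$ be its quotient by the terms of degree greater than $r$. Write $[F]_n$ for the degree-$n$ part of $F$. For $0\le r\le\infty$, let $E_r$ be the space of valuations $Z:\mathcal P\to A_r$ satisfying
$$Z(\phi P+v)=e^v\,\phi Z(P)\qquad(\phi\in\mathrm{GL}_2(\mathbb Z),\ v\in\mathbb Z^2).\tag{2}$$
Thus $E_\infty=\overline{\mathrm{Val}}$, and truncation gives maps $\pi_r:E_\infty\to E_r$. The *order* of $Z$ is the least degree occurring in any of its values. The zero valuation has order $\infty$.

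For integers $m\ge1$, the formula
$$(\delta_mZ)(P)=Z(mP)(x/m,\,y/m)$$
defines commuting linear operators on $E_r$. Call $Z\in E_r$ *$d$-dilative* if $\delta_mZ=m^{-d}Z$ for all $m\ge1$. For $r=\infty$ this is the earlier definition.

**Lemma 4.** *For finite $r$, the map $Z\mapsto Y=[Z]_r$ is an isomorphism $E_r\to\mathrm{Val}^r$. Moreover, $Z$ is $(r-i)$-dilative if and only if $Y(mP)=m^iY(P)$ for all $P$ and all $m\ge1$.*

*Proof.* An element $F\in A_r$ is determined by the polynomials $[e^vF]_r$ for $v\in\mathbb Z^2$: take $v=mx$ and compare powers of $m$. So for $Y\in\mathrm{Val}^r$ and each $P$, there is exactly one $Z(P)\in A_r$ with
$$Y(P+v)=[e^vZ(P)]_r\quad\text{for all }v\in\mathbb Z^2.$$
Its existence follows by taking degree-$r$ parts in (1).

Since each $P\mapsto Y(P+v)$ is a valuation, so is $Z$. Property (2) follows by uniqueness from
$$Y(\phi P+w+v)=\phi\,Y\big(P+\phi^{-1}(w+v)\big)=[e^ve^w\phi Z(P)]_r.$$
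Conversely, (2) implies that $[Z]_r\in\mathrm{Val}^r$, and the two constructions are mutually inverse. The last claim follows from $[\delta_mZ(P)]_r=m^{-r}Y(mP)$. ∎

### A three-term relation

Put $\nabla h=h(x+y,y)-h(x,y)$. Then $\nabla(x^jy^{n-j})$ equals $jx^{j-1}y^{n-j+1}$ plus terms of lower degree in $x$. Hence
$$\ker(\nabla|_{V_n})=\mathbb Ry^n,\qquad\nabla V_n=yV_{n-1}.\tag{3}$$
In particular, *a polynomial that is symmetric in $x,y$ and killed by $\nabla$ is constant.*

Put $z=-x-y$. The six permutations of $x,y,z$ act on $\mathbb R[x,y]$. By the fundamental theorem on symmetric polynomials, their invariants form a polynomial ring in $xy+yz+zx$ and $xyz$. So the space $S_n$ of invariants of degree $n$ has dimension $p(n)$. We put $S_n=0$ for $n<0$.

For even $d\ge-2$, let $U_d$ be the space of rational functions $R=q/(xy)$, where $q\in V_{d+2}$ is symmetric in $x,y$ and even in each variable. Such an $R$ is homogeneous of degree $d$, symmetric, and odd in each variable. Let $W_d\subset U_d$ be the space of solutions of
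$$R(x,y)=R(x,x+y)+R(x+y,y).\tag{4}$$

**Lemma 5.** *We have $\dim W_d=p(\frac d2+1)$. In particular, $W_{-2}$ is spanned by $1/(xy)$, and $W_0=0$.*

*Proof.* The space $W_d$ is the kernel of the map
$$\Phi R=R(x,y)+R(y,z)+R(z,x)$$
on $U_d$. The product $xyz\,\Phi R$ is an invariant polynomial of odd degree, so it is divisible by $xyz$. Thus $\Phi$ maps $U_d$ into $S_d$.

We claim that it is onto. For $d=-2$ there is nothing to prove. For $d=0$ we have $\Phi(x/y+y/x)=-3$.

Let $d>0$ and $F\in S_d$. Write $\operatorname{Sym}g$ for the sum of the images of $g$ under the six permutations. Since $F=\operatorname{Sym}(F/6)$ and $\operatorname{Sym}x^d=\operatorname{Sym}y^d$, we can write $F=\operatorname{Sym}g$ with $g\in yV_{d-1}$. By (3), $g=\nabla h$ for some $h\in V_d$.

Now $h(x+y,y)=h(-z,y)$ arises from $h(-x,y)$ by interchanging $x$ and $z$. Therefore
$$F=\operatorname{Sym}f,\qquad\text{where } f=h(-x,y)-h(x,y).$$
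The polynomial $f$ is odd in $x$, and hence also in $y$, because its degree is even. So $R=f(x,y)+f(y,x)$ lies in $U_d$, and $\Phi R=F$. This proves the claim.

It remains to count. Put $m=\frac d2+1$. Then $\dim U_d$ is the number of integers $j$ with $0\le j\le m/2$. Writing $\ell=2j$ in $2k+3\ell=d$ shows that $\dim S_d$ is the number of integers $j$ with $0\le j<m/3$. So $\dim W_d$ counts the integers $j$ with $m/3\le j\le m/2$. These correspond bijectively to the nonnegative solutions $(k,\ell)=(3j-m,\,m-2j)$ of $2k+3\ell=m$. ∎

## 4. Three families of valuations

### Odd $d$: sums over sides

For odd $d\ge-1$, put
$$B_d(P)=\frac12\sum_{(a,b)\in\partial P}(b-a)^d\,(e^b-e^a).$$
Each summand is a power series beginning in degree $d+1$. It is symmetric in $a$ and $b$, so orientation plays no role. Thus $B_d\in E_\infty$ by Lemma 2.

Along a whole side from $a$ to $b$ with primitive direction $u$, the sum telescopes to $u^d(e^b-e^a)$. Hence $B_d$ is $d$-dilative. It vanishes on points, and
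$$B_d\langle0,y\rangle=y^d(e^y-1).\tag{5}$$
Put $M_d=\mathbb RB_d$.

### Even $d$: sums over vertices

Let $R=q/(xy)\in W_d$. For a unimodular triangle or parallelogram $D$, put
$$\tau(D)=\sum_{a\text{ vertex of }D}e^a\,R(u_a,v_a),\tag{6}$$
where $u_a,v_a$ are the two side vectors leaving $a$. This lies in the fraction field of $A_\infty$, and $\tau$ satisfies (2). In a parallelogram, the diagonal leaving $a$ is $u_a+v_a$. So by (4), the value on a parallelogram is the sum of the values on its halves, for either diagonal.

For the triangle $\Delta=\langle0,x,x+y\rangle$, relation (4) gives
$$\begin{aligned}\tau(\Delta)&=R(x,x+y)-e^xR(x,y)+e^{x+y}R(x+y,y)\\
&=(e^{x+y}-1)R(x+y,y)-(e^x-1)R(x,y)\\
&=\frac1y\,\nabla\Big(\frac{e^x-1}{x}\,q\Big).\end{aligned}$$
By (3), this is a power series. By (2), so are all values of $\tau$. Lemma 3 therefore extends $\tau$ to a simple valuation $K_R\in E_\infty$, and
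$$K_R(\Delta)=\begin{cases}q/2+\text{higher terms}&\text{if }d=-2,\\ \nabla q/y+\text{higher terms}&\text{if }d\ge0.\end{cases}\tag{7}$$
If $R\ne0$, the displayed term is nonzero. For $d\ge0$ this follows from (3), because $q$ is symmetric and not constant.

To see that $K_R$ is $d$-dilative, let $D$ be a unimodular triangle and tile $mD$ by translates of $D$ and $-D$ in the usual way. At a lattice point $a$ other than a corner, the tiles fill one or two straight angles. Each straight angle consists of three tiles, with successive side vectors of the form $u,\ u+v,\ v,\ -u$. Its contribution is
$$e^a\big(R(u,u+v)+R(u+v,v)+R(v,-u)\big)=e^a\big(R(u,v)-R(u,v)\big)=0.$$
Only the corners remain, so $K_R(mD)=\sum_ae^{ma}R(u_a,v_a)$, summed over the vertices of $D$. Since $R$ has degree $d$, this equals $m^{-d}K_R(D)(mx,my)$.

For even $d\ne0$, put $M_d=\{K_R:R\in W_d\}$. By Lemma 5 and (7), $\dim M_d=p(\frac d2+1)$.

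We have now defined a space $M_d$ of $d$-dilative valuations for every $d\ge-2$ other than $0$. Formulas (5) and (7) show that
$$\text{every nonzero element of }M_d\text{ has order }\begin{cases}0&\text{if }d\le0,\\ d+1&\text{if }d>0.\end{cases}\tag{8}$$
The space $M_0$, defined in Lemma 9, will satisfy (8) as well.

Consequently any sum $\sum_dZ_d$ with $Z_d\in M_d$ has only finitely many terms in each degree, and defines an element of $E_\infty$. *Such a sum vanishes only if every $Z_d$ vanishes.* Indeed, each truncation is a finite sum of elements of distinct eigenspaces of $\delta_2$.

### Odd rank: translation-invariant valuations

For odd $r$, let $I_r$ be the space of simple, translation-invariant, equivariant valuations $\mathcal P\to V_r$. Equivalently, $I_r$ consists of the simple elements of $E_r$ of order at least $r$. For even $r$ and for $r=\infty$, put $I_r=0$.

Let $G\subset\mathrm{GL}_2(\mathbb Z)$ be the group of linear parts of the six affine symmetries of $T$. It realizes all permutations of the three vectors from the centroid of $T$ to its vertices, and these vectors sum to zero. As in Section 3, $\mathbb R[x,y]^G$ is therefore a polynomial ring on generators of degrees $2$ and $3$.

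**Proposition 6.** *For odd $r$, the map $Y\mapsto Y(T)$ is an isomorphism $I_r\to V_r^G$, so $\dim I_r=p(r)$. Every element of $I_r$ is $(r-1)$-dilative.*

*Proof.* Clearly $Y(T)$ is $G$-invariant, and it determines $Y$ by Lemma 1.

Given $f\in V_r^G$, the function $\tau(\phi T+v)=\phi f$ is well defined, since the triangle determines the coset $\phi G$. As $r$ is odd, $\tau(v-D)=-\tau(D)$. So the values on the two halves of any unimodular parallelogram sum to zero, and Lemma 3 extends $\tau$ to an element $Y\in I_r$.

For a unimodular triangle $D$, the dilate $mD$ is tiled by $m(m+1)/2$ translates of $D$ and $m(m-1)/2$ translates of $-D$. Thus $Y(mD)=mY(D)$, which gives the last claim. ∎

## 5. The classification

Throughout this section, $0\le r\le\infty$. The next proposition is the main step.

**Proposition 7.** *Let $Z\in E_r$ be simple and nonzero, of order $n$. Then either $Z\in I_r$, or there is a valuation $K_R$ of order $n$ such that $Z-\pi_rK_R$ has order greater than $n$.*

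*Proof.* Let $t=Z(\Delta)$, and let $s$ be the value of $Z$ on the unit square. Write $t_j,s_j$ for their degree-$j$ parts. By Lemma 1 applied to truncations, the order of a simple element of $E_r$ is the least degree in its value on $\Delta$. So $t_n\ne0$, and it suffices to match this term.

The square consists of $\Delta$ and its mirror image, which is also $x+y-\Delta$. The square is moreover symmetric about its vertical midline. Hence
$$s=t(x,y)+t(y,x),\qquad t(y,x)=e^{x+y}\,t(-x,-y),\qquad s=e^x\,s(-x,y).\tag{9}$$

Now consider the trapezoid with vertices $(0,0),(1,0),(1,2),(0,1)$. It can be cut into the unit square and $\Delta+y$. It can also be cut into $\Delta$ and the parallelogram spanned by $x+y$ and $y$. So $s+e^yt=t+s(x+y,y)$, that is,
$$(e^y-1)\,t=\nabla s.\tag{10}$$

If $n=0$, take $R=2t_0/(xy)$ and use (7).

Let $n>0$. In degree $n$, equation (10) says $\nabla s_n=0$. Since $s_n$ is symmetric, $s_n=0$. The first two identities in (9) now give
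$$-t_n(x,y)=t_n(y,x)=(-1)^n\,t_n(x,y).$$
So $n$ is odd. If $n=r$, then $Z\in I_r$.

If $n<r$, put $q=s_{n+1}$. As $s$ has no lower terms, (9) shows that $q$ is symmetric and even in each variable. In degree $n+1$, equation (10) says $y\,t_n=\nabla q$. Therefore
$$0=xy\big(t_n(x,y)+t_n(y,x)\big)=x\,q(x+y,y)+y\,q(x,x+y)-(x+y)\,q(x,y).$$
Dividing by $xy(x+y)$ gives (4) for $R=q/(xy)$. So $R\in W_{n-1}$, and by (7) the series $K_R(\Delta)$ begins with $\nabla q/y=t_n$. ∎

**Corollary 8.** *If $Z\in E_r$ and $Z(\{0\})=0$, then $Z=Y+\sum_{d\ne0}\pi_rZ_d$ for some $Y\in I_r$ and $Z_d\in M_d$.*

*Proof.* The shear $x\mapsto x+y$, $y\mapsto y$ fixes the segment $\langle0,y\rangle$. So by (3), the value $g=Z\langle0,y\rangle$ involves only $y$. Since this segment equals $y-\langle0,y\rangle$, we have $g(y)=e^yg(-y)$.

The invertible series $(e^y-1)/y$ satisfies the same equation, so the quotient of $g$ by it is even. Thus, in $A_r$,
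$$g=\sum_{d\ge-1\text{ odd}}c_d\,y^d(e^y-1)$$
for some real numbers $c_d$. By (5) and Lemma 1, the valuation $Z-\sum c_d\,\pi_rB_d$ is simple.

Apply Proposition 7 to it repeatedly. The order increases at each step, so each even $d$ is used at most once. For finite $r$, the process ends with an element of $I_r$. For $r=\infty$, the remainder is eventually zero in each degree. ∎

It remains to account for the value on points.

**Lemma 9.** *There is a $0$-dilative $C\in E_\infty$ with $C(\{0\})=1$. We put $M_0=\mathbb RC$.*

*Proof.* The valuation $\delta_2\overline L-\overline L$ vanishes on $\{0\}$. By Corollary 8, it equals $\sum_{d\ne0}Z_d$ with $Z_d\in M_d$. Put
$$C=\overline L-\sum_{d\ne0}\frac{Z_d}{2^{-d}-1}.$$
Then $C(\{0\})=1$ and $\delta_2C=C$.

For any $m\ge1$, the valuation $\delta_mC-C$ vanishes on $\{0\}$, so it equals $\sum_{d\ne0}Z'_d$ with $Z_d'\in M_d$. It is fixed by $\delta_2$, because $\delta_2$ commutes with $\delta_m$. Hence $\sum_{d\ne0}(2^{-d}-1)Z_d'=0$, and every $Z'_d$ is zero. ∎

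For any $Z\in E_r$, the value $Z(\{0\})$ is symmetric and killed by $\nabla$, so it is a constant. Subtract that multiple of $\pi_rC$ and apply Corollary 8. We conclude that **every $Z\in E_r$ has the form**
$$Z=Y+\sum_{d\ge-2}\pi_rZ_d,\qquad Y\in I_r,\quad Z_d\in M_d.\tag{11}$$

## 6. Proofs of the theorems

Put $M_d=0$ for $d<-2$.

**Proof of Theorem C.** By (11) with $r=\infty$, every $Z\in\overline{\mathrm{Val}}$ is a sum $\sum_jZ_j$ with $Z_j\in M_j$. The terms are unique, as noted after (8). If $Z$ is $d$-dilative, then $\sum_j(2^{-j}-2^{-d})Z_j=0$, so $Z=Z_d$. Thus $\overline{\mathrm{Val}}_d=M_d$, whose dimension was found in Section 4 and Lemma 9. ∎

**Proof of Theorem A.** Put $d=r-i$. At first, impose $i$-homogeneity only for $m\ge1$. By Lemma 4, we must find the dimension of the space of $d$-dilative elements of $E_r$.

For finite $r$, the sum (11) is finite, and each term lies in an eigenspace of $\delta_2$. The space in question is therefore
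$$\pi_rM_d\quad\text{if }i\ne1,\qquad\qquad\pi_rM_{r-1}+I_r\quad\text{if }i=1.$$

We have $I_r=0$ unless $r>1$ is odd, since $p(1)=0$. For odd $r>1$, the elements of $M_{r-1}$ are simple and have order at least $r$, so $\pi_rM_{r-1}\subset I_r$. In this case $\mathrm{Val}^r_1=I_r$, which has dimension $p(r)$.

In every other case the space is $\pi_rM_d$. By (8), $\pi_r$ is injective on $M_d$ if $d\le0$ or $i\ge1$. In the remaining case, $i=0<r$, it is zero on $M_d$. Inserting the dimensions of the spaces $M_d$ gives the stated formula.

Finally, the condition for $m=0$ is automatic. For $i>0$, the identity $Y(\{0\})=2^iY(\{0\})$ forces $Y(\{0\})=0$. For $i=0$, the only nonzero space has $r=0$ and dimension one, so it consists of the constant valuations. ∎

**Proof of Theorem B.** Decompose $\overline L=\sum_d\overline L_d$ by Theorem C. Taking degree-$r$ parts shows that $L^r(mP)$ is a polynomial in $m$, with coefficients $L^r_i=[\overline L_{r-i}]_r$.

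For $n=2,3$, the valuation $\overline L_{n-1}$ has order at least $n$ by (8). So $L^n_1$ is translation invariant, and $L^n_1(T)\in V_n^G$. The coefficient of $x^n$ in $n!\,L^n(mT)$ is
$$\sum_{a=0}^m(m+1-a)\,a^n=\begin{cases}m(m+1)^2(m+2)/12&\text{if }n=2,\\ m(m+1)(m+2)(3m^2+6m+1)/60&\text{if }n=3.\end{cases}$$
The coefficients of $m$ are $1/6$ and $1/30$. Thus $L^2_1(T)$ and $L^3_1(T)$ are nonzero. As $V_2^G$ and $V_3^G$ are one-dimensional, these two polynomials freely generate $\mathbb R[x,y]^G$.

The products $L^2_1(T)^kL^3_1(T)^\ell$ with $2k+3\ell=r$ therefore form a basis of $V_r^G$. By Proposition 6, they correspond to a basis of $I_r=\mathrm{Val}^r_1$. By the additivity in Lemma 3, these basis elements are given by the sums in Theorem B, for every unimodular triangulation. ∎

**Remark.** It is also stated in [6] that $L^r_i\ne0$ for $1\le i\le r+2$, so that the Ehrhart coefficients span all the one-dimensional spaces in Theorem A. For $r=0$ this is clear from $L^0(mT)=(m+1)(m+2)/2$.

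For $r\ge1$, apply Faulhaber's formula to $\sum_a(m+1-a)a^r$. Let $\beta_j$ be the Bernoulli numbers, with $\beta_1=\frac12$ and $\beta_{-1}=0$, and put $j=r+2-i$. The coefficient of $x^r$ in $L^r_i(T)$ is
$$\frac{\beta_r-\beta_{r+1}}{r!}\quad\text{if }i=1,\qquad\qquad\frac{j\beta_{j-1}-(j-1)\beta_j}{i!\,j!}\quad\text{if }i\ge2.$$
For $j\le2$ this is nonzero by inspection. For $j\ge3$ it is nonzero because exactly one of $\beta_{j-1}$ and $\beta_j$ vanishes.
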